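\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\PQ}{\mathcal{P}_Q}
\newcommand{\PQp}{\mathcal{P}_{Q^\perp}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Principal Component Pursuit with Reduced Linear Measurements: A Proof without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganesh, Min, Wright and Ma showed that a convex program separates a low-rank matrix from a constant fraction of gross errors, even when the sum of the two is known only modulo a random or deterministic subspace. We give a short proof of both of their theorems. Instead of constructing a dual certificate, we bound the change in the objective directly. A Gaussian comparison reduces the effect of the errors to a Gaussian width, which is bounded by H\"older's inequality. The argument also gives more than the original statements. The signs of the errors may be adversarial, the rank bound for a random subspace loses one logarithm instead of two, and the dimension of that subspace may be proportional to the number of matrix entries.
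\end{abstract}

\section{Introduction}
\label{sec:intro}

Many data matrices would have low rank were it not for some entries that are badly wrong. A standard model is $D=L_0+S_0\in\R^{m\times n}$, where $L_0$ has low rank and $S_0$ is sparse, with entries of any size. Principal Component Pursuit (PCP) \cite{CLMW,CSPW} estimates the two terms by solving
\begin{equation}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\mathrm{s.t.}\quad L+S=D.
\label{eq:pcp}
\end{equation}
Cand\`es, Li, Ma and Wright \cite{CLMW} proved that the estimate is exact for incoherent $L_0$, even if a constant fraction of the entries, located at random, is corrupted.

In image rectification \cite{TILT} and alignment \cite{RASL}, the low-rank structure appears only after an unknown warp. Linearizing in the $p$ parameters of the warp leaves $D$ determined only modulo the span of $p$ Jacobians. Writing $Q^\perp$ for this span, one arrives at the program
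\begin{equation}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\mathrm{s.t.}\quad \PQ(L+S)=\PQ D.
\label{eq:cpcp}
\end{equation}
Ganesh, Min, Wright and Ma \cite{GMWM} proved that \eqref{eq:cpcp} still corrects a constant fraction of errors, both for random $Q^\perp$ and for a class of deterministic $Q^\perp$. They build a dual certificate out of three matrices. One comes from the golfing scheme of Gross \cite{Gross} and two from Neumann series, and each is bounded in the spectral norm and entrywise. The analyses of PCP and its variants in \cite{CLMW,Li,CJSC,WGMM} also rest on certificates obtained by golfing.

The purpose of this paper is to show that no such construction is needed. Our proof uses no golfing, Neumann series, matrix concentration inequality or net, and it quotes no earlier recovery theorem. Its only outside ingredients are the textbook Gaussian inequalities of Section~\ref{sec:prelim}.

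\subsection{Notation}

Throughout, $n\le m$ and $\lambda=m^{-1/2}$. The symbols $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$ stand for the spectral, nuclear and Frobenius norms. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $\ip XY=\trace(X^*Y)$. We write $\mathcal P_E$ for the orthogonal projection onto a subspace $E$, and $\PO$ for the map that sets the entries outside an index set $\Omega$ to zero.

The matrix $L_0$ is fixed, with rank $r$ and reduced singular value decomposition $U\Sigma V^*$. Let $T$ be the space of all matrices of the form $UX^*+YV^*$. Then
\[
\PTp X=(I-UU^*)X(I-VV^*),\qquad\text{so that}\qquad\|\PTp X\|\le\|X\|.
\]

\subsection{Main Assumptions}

The models are those of \cite{GMWM}, except that nothing is assumed about the signs of $S_0$. The matrix $L_0$ is \emph{$\mu$-incoherent} for some $\mu\ge1$. In terms of the standard bases $\bar e_i$ of $\R^m$ and $e_j$ of $\R^n$, this means
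\begin{equation}
\max_i\|U^*\bar e_i\|_2^2\le\frac{\mu r}{m},\qquad
\max_j\|V^*e_j\|_2^2\le\frac{\mu r}{n},\qquad
\|UV^*\|_\infty\le\sqrt{\frac{\mu r}{mn}}.
\label{eq:incoh}
\end{equation}
The formula for $\PTp$ then gives
\begin{equation}
\|\PT(\bar e_ie_j^*)\|_F^2\le\|U^*\bar e_i\|_2^2+\|V^*e_j\|_2^2\le\frac{2\mu r}{n}.
\label{eq:PTe}
\end{equation}
The errors are supported in a set $\Omega\sim\ber(\rho)$, which contains each position independently with probability $\rho$. The subspace $Q^\perp$ has dimension $p$ and follows one of two models.
\begin{itemize}
\item {\bf Random subspace model.} $Q^\perp$ is uniformly distributed among the $p$-dimensional subspaces of $\R^{m\times n}$, and is independent of $\Omega$.
\item {\bf Deterministic subspace model.} $Q^\perp$ is fixed and \emph{$\nu$-coherent} for some $\nu\ge1$: it has an orthonormal basis $G_1,\dots,G_p$ with $\|G_k\|^2\le\nu/n$ for every $k$.
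\end{itemize}

\subsection{Main Results}

We fix $c_0=10^{-6}$ and $\rho_0=10^{-7}$, and $C$ denotes a numerical constant. These values keep the arithmetic easy and are far from optimal.

\begin{thm}[\bf Random Reduction]
\label{thm:random}
Under the random subspace model, suppose that
\[
\mu r\log m\le c_0n,\qquad p\le c_0mn,\qquad\rho\le\rho_0.
\]
Then, with probability at least $1-Cm^{-12}$, for every $S_0$ supported in $\Omega$ the pair $(L_0,S_0)$ is the unique solution of \eqref{eq:cpcp} with $D=L_0+S_0$.
\end{thm}

\begin{remark}
Theorem 1 of \cite{GMWM} fixes any $C_p>0$. It assumes $r<C_rn/(\mu\log^2m)$, $p<C_pn$, $\rho<\rho_0$ and random signs, where $C_r$ and $\rho_0$ are unspecified numerical constants, and it allows failure probability $\beta(C_p)m^{-c}$. With $C_r=c_0$, these hypotheses imply ours once $m\ge\max\{3,C_p/c_0\}$. Smaller $m$ are absorbed in $\beta(C_p)$. Thus Theorem~\ref{thm:random} contains that result. The case $p=0$ is a recovery theorem for PCP itself.
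\end{remark}

\begin{thm}[\bf Deterministic Reduction]
\label{thm:det}
Under the deterministic subspace model, the conclusion of Theorem~\ref{thm:random} holds provided that
\[
\mu r\log m\le c_0n,\qquad\max\{r,1\}\,\nu p\le\frac{c_0n}{\sqrt m},\qquad\rho\le\rho_0.
\]
\end{thm}

\begin{remark}
Theorem 2 of \cite{GMWM} assumes $m\le\alpha n$, $\rho<\rho_0$, random signs, and
\[
r<C_r\min\left\{\Big(\frac{n}{\nu^2p^2\alpha}\Big)^{1/2},\ \Big(\frac{n}{\alpha\nu\mu p}\Big)^{1/3},\ \frac{n}{\mu\log m}\right\},
\]
with failure probability $\beta(p,\alpha,\nu)m^{-c}$. Since $\sqrt{n/\alpha}\le n/\sqrt m$, the first and third terms already imply our hypotheses when $C_r=c_0$ and $r\ge1$. For $r=0$ our hypotheses hold once $m$ is large in terms of $p,\alpha,\nu$. Thus Theorem~\ref{thm:det} contains that result, and the cube-root term is unnecessary.
\end{remark}

The closest work in method that we know of is that of Gong, Lai and Ma \cite{GLM} on nonconvex robust PCA. They bound $\|\PO W\|_1/\|W\|_1$ uniformly over $W\in T$ by generic chaining, for $\rho\lesssim1/\log(mn)$ and $r\lesssim\sqrt{n/\mu}/\log(mn)$. We study the same kind of random process, but over all feasible perturbations of \eqref{eq:cpcp}, and we use a comparison inequality in place of chaining.

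The individual devices below are known. Lemma~\ref{lem:opt} is a null space condition of the kind used in compressed sensing \cite{CDD}, and it starts from the usual subgradient inequality, as in \cite{CLMW,GMWM}. Comparison with Gaussian variables through Jensen's inequality, and removal of absolute values by contraction, are classical \cite{LT}. Gordon's theorem \cite{Gordon} was applied to convex recovery by Rudelson and Vershynin \cite{RV}. The elementary estimates for $\nu$-coherent subspaces in Section~\ref{sec:det} are variants of those in \cite{GMWM}. Our contribution is to combine these devices through the quantity $N$ in \eqref{eq:N} and the splitting \eqref{eq:split}.

Two other lines of work are related but cover different regimes. Wright, Ganesh, Min and Ma \cite{WGMM} treat highly compressive random measurements. They require $\dim Q\gtrsim(\rho mn+mr)\log^2m$, which excludes constant $\rho$. Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} recently reached a single logarithm for matrix completion without corruptions, using new certificates and only the first two conditions in \eqref{eq:incoh}.

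\paragraph{Organization.} Section~\ref{sec:opt} gives the optimality condition, and Section~\ref{sec:strategy} reduces both theorems to three lemmas. Section~\ref{sec:random} proves the two lemmas needed for Theorem~\ref{thm:random}. Section~\ref{sec:det} proves the one further lemma needed for Theorem~\ref{thm:det}.

\section{A Primal Optimality Condition}
\label{sec:opt}

The feasible points of \eqref{eq:cpcp} are the pairs $(L_0+A,S_0+B)$ with $A+B\in Q^\perp$. We call such an $(A,B)$ a \emph{feasible perturbation}. We measure any pair of matrices by
\begin{equation}
N(A,B)=\|\PTp A\|_*+\lambda\|B\|_1.
\label{eq:N}
\end{equation}

\begin{lemma}
\label{lem:opt}
Assume that $\|UV^*\|_\infty\le0.01\lambda$. Suppose that for some $\kappa\ge0$ and all feasible perturbations $(A,B)$,
\begin{align}
\|A+B\|_F&\le\kappa N(A,B),\label{eq:sep}\\
\kappa\|\PQp(UV^*)\|_F&\le0.01,\label{eq:uv}\\
\lambda\|\PO B\|_1&\le0.45\,N(A,B).\label{eq:nsp}
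\end{align}
Then, for every $S_0$ supported in $\Omega$, the pair $(L_0,S_0)$ is the unique solution of \eqref{eq:cpcp}.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a feasible perturbation and write $N=N(A,B)$. Choose $W\in T^\perp$ with $\|W\|\le1$ and $\ip WA=\|\PTp A\|_*$. Then $\|UV^*+W\|\le1$, and pairing this matrix with $L_0+A$ gives
\[
\|L_0+A\|_*\ge\|L_0\|_*+\ip{UV^*}{A}+\|\PTp A\|_*.
\]
The triangle inequality on $\Omega$ gives
\[
\|S_0+B\|_1\ge\|S_0\|_1+\|B\|_1-2\|\PO B\|_1.
\]
Since $A=(A+B)-B$ with $A+B\in Q^\perp$,
\[
|\ip{UV^*}{A}|\le\|\PQp(UV^*)\|_F\|A+B\|_F+\|UV^*\|_\infty\|B\|_1\le0.02N.
\]
The objective therefore increases by at least $(1-0.02-0.9)N=0.08N$. If $N=0$, then $B=0$, and \eqref{eq:sep} forces $A=0$.
\end{proof}

\section{Proof Strategy}
\label{sec:strategy}

By enlarging $C$ we may assume that $m\ge10^8$. From now on we also assume the hypotheses common to both theorems, $\mu r\log m\le c_0n$ and $\rho\le\rho_0$. In particular, \eqref{eq:incoh} gives $\|UV^*\|_\infty\le\lambda\sqrt{\mu r/n}\le0.01\lambda$.

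Call $Q^\perp$ \emph{admissible} if there is a $\kappa\ge0$ that satisfies \eqref{eq:sep} for all feasible perturbations, satisfies \eqref{eq:uv}, and satisfies
\begin{equation}
\kappa\lambda\sqrt{\max\{p,\log m\}}\le0.01.
\label{eq:dim}
\end{equation}
This property does not involve $\Omega$. We prove the following three statements.

\begin{lemma}
\label{lem:support}
Let $Q^\perp$ be a fixed admissible subspace. With probability at least $1-m^{-12}$, inequality \eqref{eq:nsp} holds for all feasible perturbations.
\end{lemma}

\begin{lemma}
\label{lem:random}
Under the hypotheses of Theorem~\ref{thm:random}, $Q^\perp$ is admissible with probability at least $1-e^{-mn/800}$.
\end{lemma}

\begin{lemma}
\label{lem:det}
Under the hypotheses of Theorem~\ref{thm:det}, $Q^\perp$ is admissible.
\end{lemma}

Theorem~\ref{thm:random} follows by conditioning on $Q^\perp$ and applying Lemmas~\ref{lem:random}, \ref{lem:support} and \ref{lem:opt}. Theorem~\ref{thm:det} follows from Lemmas~\ref{lem:det}, \ref{lem:support} and \ref{lem:opt}.

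The main step is Lemma~\ref{lem:support}. The fluctuation of $\|\PO B\|_1$ about its mean is a sum of the numbers $|B_{ij}|$ with independent centered weights. We replace the weights by the entries of a Gaussian matrix $g$ and then drop the absolute values. What remains is \emph{linear} in $B$, so it can be split along $T$ and $T^\perp$. The first part is paid for by $\|B\|_1$, because $\PT g$ has small entries. The second is paid for by $\|\PTp A\|_*$, because $\|g\|$ is of order $1/\lambda$, apart from a small term coming from $Q^\perp$.

\section{Random Reduction: Proof of Theorem \ref{thm:random}}
\label{sec:random}

\subsection{Preliminaries}
\label{sec:prelim}

Let $g$ be an $m\times n$ matrix with independent $\mathcal N(0,1)$ entries. The Gaussian width of a nonempty bounded set $\B\subset\R^{m\times n}$ is $w(\B)=\E\sup_{b\in\B}\ip gb$. We use four standard facts.

\begin{fact}[Sudakov--Fernique {\cite[Thm.~7.2.11]{Vershynin}}]
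\label{fact:sf}
If $\phi:\B\to\R^{m\times n}$ satisfies $\|\phi(b)-\phi(b')\|_F\le\|b-b'\|_F$ for all $b,b'\in\B$, then $w(\phi(\B))\le w(\B)$.
\end{fact}

\begin{fact}[Gaussian concentration {\cite[Thm.~5.5]{BLM}}]
\label{fact:conc}
If $F:\R^{m\times n}\to\R$ is $R$-Lipschitz in the Frobenius norm, then $\E e^{\theta F(g)}\le\exp(\theta\,\E F(g)+\theta^2R^2/2)$ for all $\theta>0$.
\end{fact}

\begin{fact}[Gordon \cite{Gordon}; see {\cite[Thm.~9.21]{FR}}]
\label{fact:gordon}
Let $\calS$ be a nonempty subset of the Frobenius unit sphere. If $s>0$ and $w(\calS)+s\le\sqrt{q-1}$, then a uniformly random subspace of codimension $q$ meets $\calS$ with probability at most $e^{-s^2/2}$.
\end{fact}

\begin{fact}[{\cite[Thm.~7.3.1]{Vershynin}, \cite[Prop.~8.1]{FR}}]
\label{fact:max}
We have $\E\|g\|\le\sqrt m+\sqrt n$. If $X_1,\dots,X_d$ are centered Gaussian variables, not necessarily independent, with variances at most $v$, then $\E\max_k|X_k|\le\sqrt{2v\log(2d)}$.
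\end{fact}

By \eqref{eq:PTe}, each entry of $\PT g$ has variance at most $2\mu r/n$. Since $2mn\le m^3$, Fact~\ref{fact:max} gives
\begin{equation}
\E\|g\|\le2\sqrt m,\qquad\E\|\PT g\|_\infty\le\sqrt{\frac{12\mu r\log m}{n}}\le0.01.
\label{eq:gauss}
\end{equation}

\subsection{Proof of Lemma \ref{lem:support}}

Let
\[
\B=\{\lambda B:\ (A,B)\text{ is a feasible perturbation with }N(A,B)\le1\}.
\]
Every $b\in\B$ has $\|b\|_1\le1$. By homogeneity, it suffices to show that $\|\PO b\|_1\le0.45$ for all $b\in\B$.

\subsubsection{Bounding the width and radius of $\B$}

Let $b=\lambda B\in\B$, with corresponding $A$, and put $G=A+B\in Q^\perp$. For any matrix $X$,
\[
\ip XB=\ip{\PT X}{B}-\ip{X}{\PTp A}+\ip{\PTp X}{G}.
\]
Here $\lambda\|B\|_1\le1$ and $\|\PTp A\|_*\le1$, while $\|G\|_F\le\kappa$ by \eqref{eq:sep}. H\"older's inequality yields
\begin{equation}
\ip Xb\le\|\PT X\|_\infty+\lambda\|X\|+\kappa\lambda\|\PQp\PTp X\|_F.
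\label{eq:split}
\end{equation}

We use \eqref{eq:split} twice. First take $X=g$. We have $\E\|\PQp\PTp g\|_F^2=\trace(\PQp\PTp\PQp)\le p$, so \eqref{eq:gauss} and \eqref{eq:dim} give
\begin{equation}
w(\B)\le0.01+2+\kappa\lambda\sqrt p\le2.02.
\label{eq:width}
\end{equation}
Next take the supremum over $\|X\|_F\le1$. By \eqref{eq:PTe}, \eqref{eq:dim} and the standing assumptions,
\begin{equation}
\|b\|_F\le\sqrt{\frac{2\mu r}{n}}+\lambda+\kappa\lambda\le R,\qquad\text{where }R=\frac{0.02}{\sqrt{\log m}}.
\label{eq:radius}
\end{equation}

\subsubsection{Bounding $\|\PO b\|_1$}

Define
\[
F(X)=\sup_{b\in\B}\sum_{i,j}X_{ij}|b_{ij}|.
\]
This function is convex and positively homogeneous, and it is $R$-Lipschitz by \eqref{eq:radius}. Taking entrywise absolute values does not increase Frobenius distances. Hence Fact~\ref{fact:sf} and \eqref{eq:width} give $\E F(g)\le2.02$.

We may assume that $\rho>0$. Choose $t$ with $\Pr[g_{11}>t]=\rho$. Since $\Pr[g_{11}>5]>\rho_0$, we have $t>5$. Realize the random support as
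\[
\Omega=\{(i,j):g_{ij}>t\},
\]
and let $\Delta$ be the matrix with entries $1-\rho$ on $\Omega$ and $-\rho$ elsewhere. The entries of $g$ are independent and centered, so
\[
\E[g\mid\Omega]=a\Delta,\qquad\text{where }a=\frac{\E[g_{11}\mid g_{11}>t]}{1-\rho}>5.
\]
For $\theta>0$ the function $e^{\theta F}$ is convex. Jensen's inequality and Fact~\ref{fact:conc} therefore give
\[
\E e^{\theta aF(\Delta)}=\E e^{\theta F(\E[g\mid\Omega])}\le\E e^{\theta F(g)}\le\exp(2.02\,\theta+\theta^2R^2/2).
\]
By Markov's inequality with $\theta=0.1/R^2$,
\[
\Pr[aF(\Delta)>2.12]\le\exp\left(-\frac{0.01}{2R^2}\right)=m^{-12.5}.
\]
Outside this event, every $b\in\B$ satisfies
\[
\|\PO b\|_1=\rho\|b\|_1+\sum_{i,j}\Delta_{ij}|b_{ij}|\le\rho+F(\Delta)\le\rho+\frac{2.12}{5}<0.45.
\]
This proves Lemma~\ref{lem:support}.\qed

\subsection{Proof of Lemma \ref{lem:random}}

Take $\kappa=10/\sqrt n$. Condition \eqref{eq:uv} holds because $\|UV^*\|_F^2=r\le c_0n$. Condition \eqref{eq:dim} holds because $p$ and $\log m$ are both at most $c_0mn$. By homogeneity, \eqref{eq:sep} holds as soon as $Q^\perp$ misses the fixed set
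\[
\calS=\{A+B:\ A,B\in\R^{m\times n},\ \|A+B\|_F=1,\ N(A,B)\le\sqrt n/10\},
\]
which we may assume to be nonempty.

To bound its width, we separate from $g$ a part with bounded entries,
\[
h=\E[g\mid\sgn(g)]=\sqrt{2/\pi}\,\sgn(g).
\]
Then $\|h\|_\infty\le1$ and $\E\|g-h\|_F\le\sqrt{(1-2/\pi)mn}\le0.61\sqrt{mn}$. By Jensen's inequality, both bounds in \eqref{eq:gauss} also hold for $h$. For $G=A+B\in\calS$, with $A,B$ as in the definition of $\calS$,
\begin{align*}
\ip gG&=\ip{g-h}{G}+\ip{\PT h}{G}+\ip{h}{\PTp A}+\ip{h-\PT h}{B}\\
&\le\|g-h\|_F+\sqrt{mn}\,\|\PT h\|_\infty+\frac{\sqrt n}{10}\|h\|+\frac{\sqrt{mn}}{10}\big(1+\|\PT h\|_\infty\big).
\end{align*}
Taking expectations,
\[
w(\calS)\le(0.61+0.01+0.2+0.101)\sqrt{mn}\le0.93\sqrt{mn}.
\]
The codimension $q=mn-p$ of $Q^\perp$ satisfies $\sqrt{q-1}\ge0.98\sqrt{mn}$. Fact~\ref{fact:gordon} with $s=0.05\sqrt{mn}$ completes the proof.\qed

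\section{Deterministic Reduction: Proof of Theorem \ref{thm:det}}
\label{sec:det}

The proof of Lemma~\ref{lem:support} applies to any fixed admissible subspace, so only Lemma~\ref{lem:det} remains.

\begin{proof}[Proof of Lemma \ref{lem:det}]
Put $\sigma=\sqrt{\nu p/n}$ and $\kappa=2\sigma\sqrt m$. By hypothesis, $\max\{r,1\}\sigma^2\le c_0/\sqrt m$. Expanding in the basis $G_1,\dots,G_p$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}
\|G\|\le\sigma\|G\|_F\qquad\text{for all }G\in Q^\perp.
\label{eq:flat}
\end{equation}

Let $G=A+B\in Q^\perp$. The matrix $\PT G$ is the orthogonal sum of $UU^*G$ and $(I-UU^*)GVV^*$, each of rank at most $r$ and spectral norm at most $\|G\|$. Hence $\|\PT G\|_F^2\le2r\sigma^2\|G\|_F^2\le\frac12\|G\|_F^2$. Also $\|\PTp G\|_\infty\le\|\PTp G\|\le\|G\|$. Therefore
\begin{align*}
\tfrac12\|G\|_F^2\le\|\PTp G\|_F^2&=\ip{G}{\PTp A}+\ip{\PTp G}{B}\\
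&\le\|G\|\big(\|\PTp A\|_*+\|B\|_1\big)\le\sigma\sqrt m\,\|G\|_F\,N(A,B),
\end{align*}
which is \eqref{eq:sep}.

Since $\|UV^*\|_*=r$, inequality \eqref{eq:flat} gives $\|\PQp(UV^*)\|_F\le r\sigma$. Thus \eqref{eq:uv} follows from $\kappa r\sigma=2r\sigma^2\sqrt m\le2c_0$. Finally, $\kappa\lambda=2\sigma$, and \eqref{eq:dim} follows from
\[
\sigma^2p\le\frac{(\nu p)^2}{n}\le c_0^2,\qquad\sigma^2\log m\le\frac{c_0\log m}{\sqrt m}\le c_0.\qedhere
\]
\end{proof}

\begin{remark}
For square matrices and fixed $\nu\ge16$ and $p=1$, the order $\sqrt n$ of the rank in Theorem~\ref{thm:det} cannot be improved. Suppose that $\sqrt n<r\le n/4$, and let $Q^\perp$ be spanned by $I+UV^*$. This matrix has spectral norm at most $2$ and Frobenius norm at least $\sqrt n/2$, so $Q^\perp$ is $16$-coherent. If $s$ is the least nonzero singular value of $L_0$, the feasible point $(L_0-sUV^*,S_0-sI)$ lowers the objective by at least $s(r-\sqrt n)>0$.
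\end{remark}

\end{document}
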